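\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{convention}[subsection]{Convention}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill \qed}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\widetilde{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

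\title{Koszul algebras beyond the Tur\'an bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We show that Tur\'an's theorem does not extend to Koszul algebras, which answers a question of Weigel. Over any field and for every \(n\geq 3\), we construct a Koszul algebra of global dimension \(n\) with \(d\) generators and more than \((n-1)d^{2}/2n\) independent relations; it is known that for \(n\leq 2\) there is none. Even the limit of this bound fails: we find a Koszul algebra of finite global dimension with more than \(d^{2}/2\) independent relations.
\end{abstract}

\maketitle

\section{Introduction}

In 1941, Tur\'an~\cite{Turan} determined how many edges a graph can have when the size of its cliques is bounded. A graph with \(d\) vertices and \(r\) edges, in which no \(n+1\) vertices are pairwise adjacent, satisfies
\[
    r\leq \frac{n-1}{2n}\,d^{2}\text{,}
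\]
with equality for the complete \(n\)-partite graph whose parts have equal size. The case \(n=2\) is due to Mantel~\cite{Mantel}.

This inequality has a homological reading. Take the vertices of the graph as generators of an associative algebra, and impose the relation \(xy=yx\) for each edge. By a result of Fr\"oberg~\cite{Froberg}, this algebra is Koszul in the sense of Priddy~\cite{Priddy}, and its \(m\)th Betti number \(b_{m}\) counts the cliques with \(m\) vertices. Its global dimension is thus the largest size \(n\) of a clique, and Tur\'an's theorem says that
\begin{equation}\label{Turan Inequality}
    b_{2}\leq \frac{n-1}{2n}\,b_{1}^{2}\text{.}
\end{equation}

In this form the statement makes sense for any Koszul algebra of finite global dimension \(n\), where \(b_{1}\) is the number of generators and \(b_{2}\) the number of relations. Weigel proved it for \(n\leq 2\), and so obtained an algebraic proof of Mantel's theorem~\cite[Corollary~2.12]{Weigel}. It is also true whenever the polynomial \(\sum_{m} b_{m}t^{m}\) has only real roots, by the Cauchy--Schwarz inequality, and whenever the algebra has a quadratic Gr\"obner basis (Proposition~\ref{Proposition PBW}). Question~2 in~\cite{Weigel} is the following. \emph{Does every Koszul algebra of global dimension \(n\) satisfy~\eqref{Turan Inequality}?}

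We show that the answer is negative in all the remaining dimensions, and over every field. Theorem~\ref{Theorem Dimension Three} describes a Koszul algebra of global dimension \(3\) with \(32\) generators and \(342\) relations, where~\eqref{Turan Inequality} allows at most \(341\). A counterexample in each dimension \(n\geq 3\) follows (Theorem~\ref{Theorem All Dimensions}). One might still hope for the weaker bound \(b_{2}\leq b_{1}^{2}/2\), which for a graph merely says that two vertices span at most one edge. This fails as well: Theorem~\ref{Theorem Beyond One Half} gives a Koszul algebra of finite global dimension for which \(b_{2}>b_{1}^{2}/2\). A construction of Polishchuk and Positselski~\cite[Chapter~7]{PP} turns this algebra into a stationary one-dependent sequence of zeros and ones in which the ones have density greater than \(1/2\), although their runs have bounded length (Corollary~\ref{Corollary Process}).

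The algebras are built in two steps. We first allow generators to come in planes, and impose relations \(uv=0\) which single out three different lines in each plane. The resulting algebra is Koszul for an elementary reason (Proposition~\ref{Proposition Patterns}), but it contains non-zero products which a monomial algebra with as many relations would lack. We then use those products to impose further relations, each a sum of three or four terms. No single term serves as a leading term: which of them survive multiplication depends on the factors on both sides. An induction along words, based on a gluing argument, shows that a certain differential graded algebra is nevertheless acyclic (Lemma~\ref{Key Lemma}). The Koszul property and the Betti numbers of the quotient are then read off from a spectral sequence.

Several of our tools are classical. The criterion behind Proposition~\ref{Proposition Patterns} is Backelin's~\cite{Backelin}. The effect of three lines in a plane is already visible in the Koszul algebra with three generators and global dimension four found by Iyudu and Shkarin~\cite{IS}, which we recall in Example~\ref{Example IS}; that algebra does satisfy~\eqref{Turan Inequality}. The differential graded algebra of Section~\ref{section adjoining} is a variant of the Shafarevich complex~\cite{GS,Golod}. In the situation of Section~\ref{section three} it is that complex itself, and its acyclicity means that the new relations are strongly free in the sense of Anick~\cite{Anick}, or inert in the sense of Halperin and Lemaire~\cite{HL}. What we add is the acyclicity criterion of Lemma~\ref{Key Lemma} and the two constructions to which it is applied. We do not decide whether~\eqref{Turan Inequality} holds for enveloping algebras of Lie algebras (Remark~\ref{Remark Open}).

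\subsection*{Structure of the paper}
Section~\ref{section basic concepts} collects the facts on Koszul algebras that we use. Section~\ref{section decomposable} deals with algebras whose relations are decomposable tensors. In Section~\ref{section adjoining} we explain when further relations may be imposed on such an algebra. Section~\ref{section three} answers Weigel's question, and Section~\ref{section half} contains the example with \(b_{2}>b_{1}^{2}/2\) and its probabilistic consequence.

\section{Basic concepts}\label{section basic concepts}

Our reference for this section is~\cite[Chapters~1 and~2]{PP}. Throughout, \(\F\) is an arbitrary field. Algebras are associative and graded by a non-negative \defn{weight}, with \(\F\) in weight zero and a finite-dimensional space in each weight.

An algebra is \defn{quadratic} when it is of the form \(A=T(V)/(R)\), where \(V\) has weight one and \(R\) is a subspace of \(V\otimes V\). For \(1\leq i<m\) we then write
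\[
    R^{m}_{i}\coloneqq V^{\otimes (i-1)}\otimes R\otimes V^{\otimes (m-i-1)}\subseteq V^{\otimes m}\text{.}
\]

\begin{definition}
    A quadratic algebra \(A\) is \defn{Koszul} when, for every \(m\), the space \(\Tor^{A}_{m}(\F,\F)\) is concentrated in weight \(m\). The dimension of this space is the \defn{Betti number} \(b_{m}=b_{m}(A)\).
\end{definition}

For a Koszul algebra we have \(\Tor_{1}^{A}(\F,\F)=V\) and
\begin{equation}\label{Diagonal Tor}
    \Tor^{A}_{m}(\F,\F)\cong R^{m}_{1}\cap\dots\cap R^{m}_{m-1}\qquad (m\geq 2)\text{,}
\end{equation}
so that \(b_{1}=\dim V\) and \(b_{2}=\dim R\). The global dimension of \(A\) is the supremum of the \(m\) for which \(b_{m}\neq 0\). It equals the projective dimension of \(\F\), which in~\cite{Weigel} is called the cohomological dimension of \(A\).

\begin{theorem}[Backelin~\cite{Backelin}; see~{\cite[Chapter~2, Section~4]{PP}}]\label{Theorem Backelin}
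    A quadratic algebra \(T(V)/(R)\) is Koszul if and only if, for every \(m\), the space \(V^{\otimes m}\) has a basis such that each \(R^{m}_{i}\) is spanned by a subset of this basis.\noproof
\end{theorem}

\begin{notation}\label{Notation Delta}
    For a Koszul algebra \(A\) we put \(\delta(A)\coloneqq b_{1}^{2}-2b_{2}\). In global dimension \(n\), the inequality~\eqref{Turan Inequality} then reads \(b_{1}^{2}\leq n\,\delta(A)\).
\end{notation}

\begin{lemma}\label{Lemma Tensor}
    A tensor product of Koszul algebras is Koszul. The invariants \(b_{1}\) and \(\delta\) and the global dimension are additive under tensor products.
\end{lemma}
\begin{proof}
    By the K\"unneth formula, \(\Tor^{A\otimes B}(\F,\F)\cong\Tor^{A}(\F,\F)\otimes\Tor^{B}(\F,\F)\), compatibly with both gradings. In particular, \(b_{1}(A\otimes B)=b_{1}(A)+b_{1}(B)\) and \(b_{2}(A\otimes B)=b_{2}(A)+b_{1}(A)b_{1}(B)+b_{2}(B)\).
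\end{proof}

\section{Decomposable relations}\label{section decomposable}

A quadratic monomial algebra is described by a directed graph. We enlarge this class by allowing a vertex to carry two generators.

\begin{definition}\label{Definition Pattern}
    A \defn{pattern} consists of
    \begin{itemize}
        \item a finite set \(S\) of \defn{symbols};
        \item for each symbol \(x\), a vector space \(V_{x}\) of dimension one or two, in which case \(x\) is called a \defn{letter} or a \defn{plane}, respectively;
        \item a set of ordered pairs of symbols, called \defn{arrows} and written \(x\to y\);
        \item for each arrow \(x\to y\), a non-zero tensor \(u\otimes v\in V_{x}\otimes V_{y}\), its \defn{relation}.
    \end{itemize}
    The lines \(\F u\subseteq V_{x}\) and \(\F v\subseteq V_{y}\) are the \defn{exit line} and the \defn{entry line} of the arrow. We write \(A(S)\) for the quadratic algebra generated by \(V=\bigoplus_{x\in S}V_{x}\) subject to these relations.
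\end{definition}

\begin{convention}\label{Convention Vectors}
    A letter is identified with a chosen basis vector of its space. A \defn{pure vector} is a non-zero element of one of the spaces \(V_{x}\). In each plane we fix a basis \(e\), \(f\) and put \(g=e+f\), so that \(e\), \(f\) and \(g\) span three different lines; these vectors carry the same primes or indices as their plane. We specify a pattern by listing its relations, and omit the tensor signs.
\end{convention}

The algebra \(A(S)\) is graded by the words in the alphabet \(S\): the component of the word \(x_{1}\cdots x_{m}\) is the image of \(V_{x_{1}}\otimes\dots\otimes V_{x_{m}}\). Choose a basis of \(V_{x_{i}}\) at each position \(i\) of this word. We call this choice \defn{adapted} when, for each \(i\), the basis at position \(i\) contains a vector on the entry line of \(x_{i-1}\to x_{i}\) and a vector on the exit line of \(x_{i}\to x_{i+1}\), as far as those arrows exist. Since at most two lines are involved at any position, adapted bases always exist. Different occurrences of one symbol may receive different bases.

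\begin{definition}
    For \(m\geq 2\), an \defn{\(m\)-chain} is a sequence of arrows \(x_{1}\to\dots\to x_{m}\) such that, at each \defn{inner} symbol \(x_{i}\) with \(1<i<m\), the entry line of \(x_{i-1}\to x_{i}\) equals the exit line of \(x_{i}\to x_{i+1}\).
\end{definition}

At a letter this condition is automatic.

\begin{proposition}\label{Proposition Patterns}
    Let \(S\) be a pattern.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item Given adapted bases for a word \(x_{1}\cdots x_{m}\), the products \(v_{1}\cdots v_{m}\) of basis vectors such that \(v_{i}v_{i+1}\neq 0\) in \(A(S)\) for all \(i\) form a basis of the corresponding component of \(A(S)\).
        \item The algebra \(A(S)\) is Koszul. For \(m\geq 2\), the space \(\Tor_{m}^{A(S)}(\F,\F)\) has a one-dimensional component for each \(m\)-chain, and no other components.
    \end{enumerate}
\end{proposition}
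\begin{proof}
    The space \(V^{\otimes m}\) and its subspaces \(R^{m}_{i}\) are the direct sums of their components. Fix a word and adapted bases. The component of \(R^{m}_{i}\) is zero when there is no arrow \(x_{i}\to x_{i+1}\). Otherwise it is spanned by those basis tensors \(v_{1}\otimes\dots\otimes v_{m}\) for which \(v_{i}\) lies on the exit line and \(v_{i+1}\) on the entry line of that arrow. In either case, it is spanned by the basis tensors with \(v_{i}v_{i+1}=0\) in \(A(S)\). This proves~(i) and, by Theorem~\ref{Theorem Backelin}, the Koszul property. A basis tensor which lies in all of the \(R_{i}^{m}\) exists precisely when the word is a chain, and then it is unique. The last claim follows by~\eqref{Diagonal Tor}.
\end{proof}

Without planes, nothing can be gained over Tur\'an's bound.

\begin{proposition}\label{Proposition PBW}
    An algebra of finite global dimension \(n\geq 1\) which has a quadratic Gr\"obner basis satisfies~\eqref{Turan Inequality}.
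\end{proposition}
\begin{proof}
    Such an algebra is Koszul~\cite{Priddy}, and it has the same Hilbert series as the monomial algebra defined by the leading terms of its relations. The Hilbert series of a Koszul algebra determines its Betti numbers, so we may assume that the algebra is \(A(S)\) for a pattern consisting of letters. By Proposition~\ref{Proposition Patterns}, no directed walk has more than \(n\) vertices. Give each letter the colour \(i\) when a longest walk ending in it has \(i\) vertices, and let \(d_{i}\) be the number of letters of colour \(i\). Arrows strictly increase the colour, so that \(b_{2}\leq\sum_{i<j}d_{i}d_{j}\leq (n-1)b_{1}^{2}/2n\).
\end{proof}

\begin{example}\label{Example IS}
    Take a plane \(Y\), a letter \(z\), and the relations \(ge\), \(ez\) and \(zf\). The longest chain is \(Y\to Y\to z\to Y\), and the Betti numbers are \(1\), \(3\), \(3\), \(2\), \(1\). Up to Koszul duality, this is the example of Iyudu and Shkarin~\cite{IS} whose global dimension exceeds its number of generators.
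\end{example}

\section{Adjoining relations}\label{section adjoining}

We now pass to quotients of \(A(S)\) by relations which are not decomposable.

\begin{definition}\label{Definition System}
    A \defn{system} over a pattern \(S\) consists of
    \begin{itemize}
        \item two finite sets \(\Xi\) and \(I\);
        \item for each \(\xi\in\Xi\) and \(k\in I\), two symbols \(x\), \(y\in S\) and a tensor \(t_{\xi,k}\in V_{x}\otimes V_{y}\), called a \defn{term}, with \defn{head} \(x\), \defn{tail} \(y\) and \defn{shape} \(xy\);
        \item a pattern \(\St\), obtained from \(S\) by adding the elements of \(\Xi\) as new letters, together with some arrows from elements of \(\Xi\) to symbols of \(S\).
    \end{itemize}
    Whenever \(\xi v\) is the relation of one of the new arrows, we require that \(t_{\xi,k}v=0\) in \(A(S)\) for all \(k\in I\). We put \(\rho_{\xi}\coloneqq\sum_{k\in I}t_{\xi,k}\), and call
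    \[
        A\coloneqq A(S)/(\rho_{\xi}\mid \xi\in\Xi)
    \]
    the \defn{quotient algebra} of the system.
\end{definition}

Note that no arrow of \(\St\) ends in \(\Xi\). Consider the algebra \(D\coloneqq A(\St)\). We give the generators coming from \(S\) weight \(1\) and degree \(0\), and those in \(\Xi\) weight \(2\) and degree \(1\). By the requirement in the definition, the graded derivation which sends \(\xi\) to \(\rho_{\xi}\) and kills the other generators is well defined on \(D\). It preserves the weight and makes \(D\) a differential graded algebra with \(H_{0}D=A\). We say that a complex is \defn{acyclic} when its homology vanishes in all positive degrees.

\begin{proposition}\label{Proposition Acyclic Implies Koszul}
    If \(D\) is acyclic, then the quotient algebra \(A\) is Koszul. Moreover, \(b_{2}(A)\) is the number of arrows of \(S\) plus the number of elements of \(\Xi\), and for \(n\geq 3\), \(b_{n}(A)\) is the number of chains of weight \(n\) in \(\St\).
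\end{proposition}
\begin{proof}
    The normalised bar construction of \(D\) is the total complex of a double complex, whose entry in bidegree \((p,q)\) is the part of degree \(q\) in the \(p\)th tensor power of the augmentation ideal. Both differentials preserve the weight, and in each weight the double complex is finite-dimensional. Taking homology in the direction of \(q\) yields the bar construction of \(A\), by the K\"unneth formula and the acyclicity of \(D\). So the total homology is \(\Tor^{A}(\F,\F)\).

    Taking homology in the direction of \(p\) first, we obtain a spectral sequence converging to \(\Tor^{A}_{p+q}(\F,\F)\) in which \(E^{1}_{pq}\) is the part of degree \(q\) in \(\Tor_{p}^{A(\St)}(\F,\F)\). By Proposition~\ref{Proposition Patterns}, this space is supported on words of \(p\) symbols. Exactly \(q\) of those symbols lie in \(\Xi\), so \(E^{1}_{pq}\) is concentrated in weight \(p+q\). The differentials lower \(p+q\) and preserve the weight; hence they all vanish. It follows that \(\Tor^{A}_{n}(\F,\F)\) is concentrated in weight \(n\), and has dimension \(\sum_{p+q=n}\dim E^{1}_{pq}\).

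    For \(n=2\), the space \(E^{1}_{20}\) counts the arrows of \(S\), and \(E^{1}_{11}\) counts the elements of \(\Xi\). For \(n\geq 3\), only entries with \(p\geq 2\) contribute, and these count chains.
\end{proof}

To prove that \(D\) is acyclic, we split it into small subcomplexes.

\begin{definition}\label{Definition Separated}
    A system is \defn{separated} when the following conditions hold.
    \begin{enumerate}[label=(S\arabic*)]
        \item\label{S1} The terms \(t_{\xi,k}\) have pairwise different shapes, and no symbol is both a head and a tail.
        \item\label{S2} If a term has shape \(xy\), then the component of the word \(xy\) in \(A(S)\) is one-dimensional and spanned by that term.
        \item\label{S3} No arrow of \(\St\) goes from \(\Xi\) to a head. For each plane \(Y\), all arrows to \(Y\) from tails and from elements of \(\Xi\) have one and the same entry line, and all arrows from \(Y\) to heads have one and the same exit line.
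    \end{enumerate}
\end{definition}

Suppose that the system is separated. A word in the alphabet \(\St\) is \defn{reduced} when no two consecutive symbols in it form the shape of a term. An \defn{expansion} of a reduced word is obtained by replacing some of the symbols \(\xi\in\Xi\) occurring in it, possibly none, by the shape of one of the corresponding terms \(t_{\xi,k}\). By~\ref{S1}, the occurrences of shapes in a word are pairwise disjoint, and expanding creates no occurrences besides the inserted ones. So every word is an expansion of exactly one reduced word. Consequently, \(D\) is the direct sum of the subcomplexes \(D(w)\), where \(w\) runs through the reduced words and \(D(w)\) is the sum of the components of all expansions of \(w\).

Fix a reduced word \(w=w_{1}\cdots w_{m}\). A position \(j\) is \defn{special} when \(w_{j}\in\Xi\), and \defn{ordinary} otherwise. At a special position with \(w_{j}=\xi\), the \defn{states} are the elements \(\xi\) and \(t_{\xi,k}\) (\(k\in I\)) of \(D\). At an ordinary position \(j\), condition~\ref{S3} ensures that at most one entry line and at most one exit line occur in all expansions of \(w\) together. We choose a basis of \(V_{w_{j}}\) which contains a vector on each of these lines, and call its elements the \defn{states} at position \(j\).

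\begin{lemma}\label{Lemma States}
    For \(1\leq j\leq m\), the complex \(D(w_{1}\cdots w_{j})\) has as a basis the products \(s_{1}\cdots s_{j}\), where \(s_{i}\) is a state at position \(i\) and \(s_{i}s_{i+1}\neq 0\) in \(D\) for all \(i<j\).
\end{lemma}
\begin{proof}
    Fix an expansion of \(w_{1}\cdots w_{j}\). The bases chosen at the ordinary positions can be completed to adapted bases for this expansion. By~\ref{S2}, in each inserted shape exactly one product of two basis vectors is non-zero in \(D\), and it is a non-zero multiple of the term in question. Any two consecutive symbols of the expansion lie within one state or within two consecutive states. The claim thus follows from Proposition~\ref{Proposition Patterns}(i), applied to the expansion and to the subwords formed by two consecutive states.
\end{proof}

\subsection{A key lemma}

Multiplication by a neighbouring factor may kill some of the terms of \(\rho_{\xi}\). The next conditions guarantee that enough of them remain.

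\begin{lemma}[Key Lemma]\label{Key Lemma}
    Consider a separated system. Suppose that \(I\) is the union of a family of two-element subsets, called \defn{good pairs}, such that the following conditions hold in \(D\) for all \(\xi\), \(\eta\in\Xi\).
    \begin{enumerate}[label=\textup{(K\arabic*)}]
        \item\label{K1} If \(\{k,l\}\) is a good pair, and \(u\) is a term or a pure vector of \(S\), then \(ut_{\eta,k}\) and \(ut_{\eta,l}\) are not both zero.
        \item\label{K2} If \(v\) is a pure vector of \(S\) and \(\xi v\neq 0\), then there is a good pair \(G\) such that \(t_{\xi,k}v\neq 0\) for both \(k\in G\).
        \item\label{K3} For every good pair \(G\) there is a good pair \(G'\) such that \(t_{\xi,k}t_{\eta,l}\neq 0\) for all \(k\in G'\) and \(l\in G\).
    \end{enumerate}
    Then \(D\) is acyclic.
\end{lemma}
\begin{proof}
    Fix a reduced word \(w=w_{1}\cdots w_{m}\), and write \(C_{j}\coloneqq D(w_{1}\cdots w_{j})\) and \(C_{0}\coloneqq\F\). For a state \(s\) at position \(j+1\), let \(C_{j}^{s}\) be the quotient of \(C_{j}\) by the kernel of right multiplication by \(s\). Then \(C_{0}^{s}=\F\). For \(j\geq 1\), Lemma~\ref{Lemma States} shows that the kernel is spanned by the basis elements with \(s_{j}s=0\). It is a subcomplex: either \(s\) has degree zero, so that multiplication by \(s\) is a chain map, or \(s\in\Xi\), and then the kernel is zero. We agree that there is an ordinary position \(m+1\) whose only state is \(1\), so that \(C_{m}^{1}=D(w)\).

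    We prove the following two statements by induction on \(j\), for \(0\leq j\leq m\).
    \begin{enumerate}[label=(\alph*)]
        \item\label{Induction a} The complex \(C_{j}^{s}\) is acyclic for every state \(s\) at position \(j+1\).
        \item\label{Induction b} If position \(j+1\) is special, with \(w_{j+1}=\eta\), and \(\{k,l\}\) is a good pair, then the canonical map
        \[
            H_{0}C_{j}\to H_{0}C_{j}^{t_{\eta,k}}\oplus H_{0}C_{j}^{t_{\eta,l}}
        \]
        is injective.
    \end{enumerate}
    The lemma follows from~\ref{Induction a} with \(j=m\). Both statements are clear for \(j=0\), so let \(j\geq 1\) and assume that they hold for \(j-1\).

    If position \(j\) is ordinary, then by Lemma~\ref{Lemma States}
    \[
        C_{j}\cong\bigoplus_{u}C_{j-1}^{u}\qquad\text{and}\qquad C_{j}^{s}\cong\bigoplus_{us\neq 0}C_{j-1}^{u}\text{,}
    \]
    where \(u\) runs through the states at position \(j\). This gives~\ref{Induction a}. By~\ref{K1}, every summand of \(C_{j}\) is retained in at least one of the two quotients in~\ref{Induction b}, so that~\ref{Induction b} holds as well.

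    Suppose next that position \(j\) is special, with \(w_{j}=\xi\). For a state \(s\) at position \(j+1\), put
    \[
        K(s)\coloneqq\{i\in I\mid t_{\xi,i}s\neq 0\}\text{.}
    \]
    If \(\xi s=0\), then by~\ref{S3} the state \(s\) is a pure vector of \(S\). So \(K(s)\) is empty by Definition~\ref{Definition System}, and \(C_{j}^{s}=0\). If \(\xi s\neq 0\), then \(K(s)\) contains a good pair. Indeed, for a pure vector of \(S\) this is~\ref{K2}; for a term it follows from~\ref{K3}, because the good pairs cover \(I\); and in the remaining cases \(K(s)=I\). Sorting the basis elements according to their last state, we then obtain a short exact sequence of complexes
    \[
        0\to\bigoplus_{i\in K(s)}C_{j-1}^{t_{\xi,i}}\to C_{j}^{s}\to C_{j-1}\xi\to 0\text{,}
    \]
    in which \(C_{j-1}\xi\) is a copy of \(C_{j-1}=C_{j-1}^{\xi}\) shifted up by one degree. Write \(M\coloneqq H_{0}C_{j-1}\) and \(M_{i}\coloneqq H_{0}C_{j-1}^{t_{\xi,i}}\), and let \(\pi_{i}\colon M\to M_{i}\) be the projection. By~\ref{Induction a} for \(j-1\), the homology of \(C_{j}^{s}\) vanishes in degrees \(\geq 2\), and there is an exact sequence
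    \begin{equation}\label{Exact Sequence}
        0\to H_{1}C_{j}^{s}\to M\xrightarrow{(\pi_{i})}\bigoplus_{i\in K(s)}M_{i}\to H_{0}C_{j}^{s}\to 0\text{.}
    \end{equation}
    As \(K(s)\) contains a good pair, the middle map is injective by~\ref{Induction b} for \(j-1\). This proves~\ref{Induction a}. The same sequence, with \(I\) in place of \(K(s)\), describes \(H_{0}C_{j}\).

    It remains to prove~\ref{Induction b}. Put \(K\coloneqq K(t_{\eta,k})\) and \(L\coloneqq K(t_{\eta,l})\). Then \(K\cup L=I\) by~\ref{K1}, and \(K\cap L\) contains a good pair by~\ref{K3}. Let \((\mu_{i})_{i\in I}\) represent an element of \(H_{0}C_{j}\) which vanishes in both quotients. By~\eqref{Exact Sequence}, there exist \(\nu\), \(\nu'\in M\) such that
    \[
        \mu_{i}=\pi_{i}(\nu)\quad\text{for \(i\in K\)}\qquad\text{and}\qquad \mu_{i}=\pi_{i}(\nu')\quad\text{for \(i\in L\).}
    \]
    Then \(\pi_{i}(\nu-\nu')=0\) for all \(i\in K\cap L\), so that \(\nu=\nu'\) by~\ref{Induction b} for \(j-1\). Hence \(\mu_{i}=\pi_{i}(\nu)\) for all \(i\in I\), which means that the given element is zero.
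\end{proof}

\section{Global dimension three}\label{section three}

Let \(N\geq 1\). Consider the pattern \(S\) with letters \(a_{i}\), \(b_{i}\), \(c_{i}\) for \(1\leq i\leq N\), one further letter \(z\), two planes \(Y\) and \(Y'\), and the following relations, for all \(i\) and \(j\):
\begin{equation}\label{Relations Three}
    \begin{gathered}
        a_{i}b_{j},\quad a_{i}c_{j},\quad b_{i}c_{j},\qquad\quad a_{i}z,\quad zc_{i},\\
        a_{i}g,\quad gc_{i},\quad eb_{i},\quad b_{i}f,\qquad\quad
        a_{i}g',\quad g'c_{i},\quad e'b_{i},\quad b_{i}f'\text{.}
    \end{gathered}
\end{equation}
Let \(A_{N}\) be the quotient of \(A(S)\) by the \(N\) relations
\begin{equation}\label{Extra Relations Three}
    a_{i}e+f'c_{i}+b_{i}z\qquad (1\leq i\leq N)\text{.}
\end{equation}
To distinguish them from the letters \(b_{i}\), Betti numbers are written with their argument in this section.

\begin{theorem}\label{Theorem Dimension Three}
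    The algebra \(A_{N}\) is Koszul of global dimension \(3\), with
    \[
        b_{1}(A_{N})=3N+5,\quad b_{2}(A_{N})=3N^{2}+11N,\quad b_{3}(A_{N})=N^{3}+7N^{2}+4N\text{.}
    \]
    It violates~\eqref{Turan Inequality} for every \(N\geq 9\).
\end{theorem}
\begin{proof}
    We view \(A_{N}\) as the quotient algebra of the system with \(\Xi=\{1,\dots,N\}\) and \(I=\{1,2,3\}\), with terms
    \[
        t_{i,1}=a_{i}e,\qquad t_{i,2}=f'c_{i},\qquad t_{i,3}=b_{i}z\text{,}
    \]
    and without new arrows. The heads are the \(a_{i}\), the \(b_{i}\) and \(Y'\), while the tails are \(Y\), \(z\) and the \(c_{i}\); so~\ref{S1} holds. Condition~\ref{S2} holds because \(e\notin \F g\) and \(f'\notin \F g'\), and there is no arrow \(b_{i}\to z\). No arrow goes from a tail to a plane, and the only arrows from a plane to a head are those with relations \(eb_{i}\) and \(e'b_{i}\). Thus the system is separated.

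    Let \(u\) and \(v\) be pure vectors of \(S\). From~\eqref{Relations Three} and Proposition~\ref{Proposition Patterns}(i) we see that
    \begin{itemize}
        \item \(ut_{i,1}\) is never zero, while \(t_{i,1}v=0\) exactly when \(v\) is a multiple of some \(b_{j}\);
        \item \(ut_{i,2}=0\) exactly when \(u\) is a multiple of some \(b_{j}\), while \(t_{i,2}v\) is never zero;
        \item \(ut_{i,3}=0\) exactly when \(u\) is a multiple of \(e\), of \(e'\) or of some \(a_{j}\), while \(t_{i,3}v=0\) exactly when \(v\) is a multiple of some \(c_{j}\);
        \item \(t_{i,k}t_{j,l}=0\) exactly when \((k,l)=(1,3)\).
    \end{itemize}
    We declare \(\{1,2\}\) and \(\{2,3\}\) to be the good pairs. No pure vector and no term kills terms of two different kinds from the left, whence~\ref{K1}. In~\ref{K2} we take \(G=\{2,3\}\) when \(v\) is a multiple of some \(b_{j}\), and \(G=\{1,2\}\) otherwise. In~\ref{K3} we may always take \(G'=\{2,3\}\). By Lemma~\ref{Key Lemma} and Proposition~\ref{Proposition Acyclic Implies Koszul}, the algebra \(A_{N}\) is Koszul, and \(b_{2}(A_{N})=(3N^{2}+10N)+N\).

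    It remains to count the chains of \(S\). No arrow ends in \(a_{i}\) or starts in \(c_{i}\), so an inner symbol is one of \(b_{i}\), \(z\), \(Y\) and \(Y'\). Each \(b_{i}\) has \(N+2\) incoming and \(N+2\) outgoing arrows. A chain passes through \(z\), \(Y\) or \(Y'\) precisely when it comes from some \(a_{i}\) and continues to some \(c_{j}\). Hence there are \(N(N+2)^{2}+3N^{2}\) chains with three symbols. Moreover, two inner symbols are never adjacent: the neighbours of an inner \(z\), \(Y\) or \(Y'\) cannot be inner, and there is no arrow \(b_{i}\to b_{j}\). So there are no longer chains, and the global dimension is \(3\).

    Finally, \(3b_{2}(A_{N})-b_{1}(A_{N})^{2}=3N-25\), which is positive for \(N\geq 9\).
\end{proof}

\begin{remark}
    The letters \(a_{i}\), \(b_{i}\) and \(c_{i}\) by themselves form the extremal configuration in Tur\'an's theorem. By Proposition~\ref{Proposition PBW}, a further letter can bring at most \(2N\) monomial relations with it, if the global dimension is to remain three. The five further generators in~\eqref{Relations Three} bring relations at exactly this rate. The excess comes from~\eqref{Extra Relations Three}, and for large \(N\) it outweighs the absence of relations among those five generators.
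\end{remark}

\begin{theorem}\label{Theorem All Dimensions}
    Over any field and for every \(n\geq 3\), there exists a Koszul algebra \(A\) of global dimension \(n\) with
    \[
        b_{1}(A)=11n-1\qquad\text{and}\qquad b_{2}(A)=\frac{n-1}{2n}\,b_{1}(A)^{2}+\frac{n+1}{2n}\text{.}
    \]
    Hence~\eqref{Turan Inequality} holds for all Koszul algebras of global dimension \(n\) if and only if \(n\leq 2\).
\end{theorem}
\begin{proof}
    We have \(b_{1}(A_{9})=32\) and \(\delta(A_{9})=340\). The free algebra on \(11\) generators is Koszul of global dimension \(1\), with \(\delta=121\). Let \(A\) be the tensor product of \(A_{9}\) with \(n-3\) copies of this free algebra. By Lemma~\ref{Lemma Tensor}, it is Koszul of global dimension \(n\), with \(b_{1}(A)=11n-1\) and \(\delta(A)=121n-23\). Thus \(b_{1}(A)^{2}-n\,\delta(A)=n+1\), which is the stated formula for \(b_{2}(A)\). The case \(n=2\) is~\cite[Corollary~2.12]{Weigel}, and the case \(n=1\) is trivial.
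\end{proof}

\section{Beyond one half}\label{section half}

In order to reach \(b_{2}>b_{1}^{2}/2\) we need, on average, slightly more than one relation for each unordered pair of generators. We start from a large ordered set of letters with a relation for almost every pair, and add comparatively few auxiliary generators. The new relations will be annihilated by certain generators on the right; it is for this purpose that Definition~\ref{Definition System} allows arrows starting in \(\Xi\).

\subsection{The construction}\label{Construction}

Let \(h\) and \(q\) be positive integers, and put \(m\coloneqq hq\). We take pairwise disjoint sets of letters \(X_{0}\), \(X_{1}\), \(X_{2}\), \(X_{3}\) and \(Z_{1}\), \(Z_{2}\), \(Z_{3}\) with
\[
    |X_{k}|=4^{k}m\qquad\text{and}\qquad |Z_{k}|=4^{3-k}q\text{,}
\]
and write \(X\) for the union of the \(X_{k}\). Choose a \defn{rank} function \(\rk\colon X\to\mathbb{Z}\) such that
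\begin{itemize}
    \item \(\rk x<\rk x'\) whenever \(x\in X_{k}\) and \(x'\in X_{l}\) with \(k<l\);
    \item the letters in \(X_{0}\cup X_{1}\cup X_{2}\) have pairwise different ranks;
    \item on \(X_{3}\) the rank takes \(64q\) values, each exactly \(h\) times.
\end{itemize}
Let \(\Lambda\) be the set of those \(64q\) values. For each \(\lambda\in\Lambda\) we take a plane \(Y_{\lambda}\). The pattern \(S\) consists of all these letters and planes, with the following relations.
\begin{enumerate}[label=(R\arabic*)]
    \item\label{R1} \(xx'\), for \(x\), \(x'\in X\) with \(\rk x<\rk x'\).
    \item\label{R2} For \(z\in Z_{k}\): the relations \(xz\) for \(x\in X_{k}\), and \(zx\) for \(x\in X_{l}\) with \(l>k\).
    \item\label{R3} For \(\lambda\in\Lambda\) and \(x\in X\), the two relations
    \[
        \begin{cases}
            xg_{\lambda}\quad\text{and}\quad e_{\lambda}x & \text{if \(x\in X_{0}\),}\\
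            xf_{\lambda}\quad\text{and}\quad g_{\lambda}x & \text{if \(x\notin X_{0}\) and \(\rk x\leq\lambda\),}\\
            xf_{\lambda}\quad\text{and}\quad e_{\lambda}x & \text{if \(\rk x>\lambda\).}
        \end{cases}
    \]
    \item\label{R4} \(e_{\lambda}f_{\mu}\), for all \(\lambda\), \(\mu\in\Lambda\).
\end{enumerate}

We now define a system over \(S\) with \(I=\{0,1,2,3\}\). Let \(\Xi\) be a set with \(64qm\) elements. For \(k=1\), \(2\), \(3\), choose a bijection
\[
    \Xi\to Z_{k}\times X_{k}\colon \xi\mapsto (z_{k}(\xi),x_{k}(\xi))\text{,}
\]
and put \(\lambda(\xi)\coloneqq\rk x_{3}(\xi)\). Each value \(\lambda\in\Lambda\) is taken \(qh=m\) times. So we may choose letters \(x_{0}(\xi)\in X_{0}\) in such a way that \(\xi\mapsto(x_{0}(\xi),\lambda(\xi))\) is a bijection from \(\Xi\) to \(X_{0}\times\Lambda\). The terms are
\[
    t_{\xi,0}\coloneqq x_{0}(\xi)e_{\lambda(\xi)}\qquad\text{and}\qquad t_{\xi,k}\coloneqq z_{k}(\xi)x_{k}(\xi)\quad (k=1,2,3)\text{,}
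\]
and the new arrows of \(\St\) have the relations
\begin{enumerate}[label=(R\arabic*),start=5]
    \item\label{R5} \(\xi x\), for \(x\in X\) with \(\rk x>\lambda(\xi)\), and \(\xi f_{\mu}\), for all \(\mu\in\Lambda\).
\end{enumerate}
This is a system. Indeed, if \(\rk x>\lambda(\xi)\), then \(t_{\xi,0}x=0\) by~\ref{R3}, and \(t_{\xi,k}x=0\) for \(k\geq 1\) by~\ref{R1}. Likewise, \(t_{\xi,0}f_{\mu}=0\) by~\ref{R4}, and \(t_{\xi,k}f_{\mu}=0\) for \(k\geq 1\) by~\ref{R3}. We write \(B_{h,q}\) for its quotient algebra.

\begin{proposition}\label{Proposition B Koszul}
    The algebra \(B_{h,q}\) is Koszul of finite global dimension.
\end{proposition}
\begin{proof}
    The heads are the letters in \(X_{0}\cup Z_{1}\cup Z_{2}\cup Z_{3}\). The tails are the planes and the letters in \(X_{1}\cup X_{2}\cup X_{3}\). Together with the choice of the bijections, this gives~\ref{S1}. Condition~\ref{S2} holds because \(e_{\lambda}\notin\F g_{\lambda}\) and there are no arrows from \(Z_{k}\) to \(X_{k}\). Arrows from \(\Xi\) end in \(X_{3}\) or in a plane. Every arrow to \(Y_{\mu}\) from a tail or from \(\Xi\) has entry line \(\F f_{\mu}\), and every arrow from \(Y_{\mu}\) to a head has exit line \(\F e_{\mu}\). So the system is separated.

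    We check the hypotheses of Lemma~\ref{Key Lemma} for the good pairs \(\{0,3\}\) and \(\{1,2\}\). Let \(u\) and \(v\) be pure vectors of \(S\). Using Proposition~\ref{Proposition Patterns}(i), we find the following.
    \begin{enumerate}[label=(\roman*)]
        \item\label{Table Left} If \(ut_{\xi,0}=0\), then \(u\) is a multiple of a letter in \(X_{0}\) or of some \(e_{\mu}\). If \(ut_{\xi,k}=0\) with \(k\geq 1\), then \(u\) is a multiple of a letter in \(X_{k}\).
        \item\label{Table Right} Suppose that \(\xi v\neq 0\). If \(t_{\xi,0}v=0\), then \(v\) is a multiple of a letter in \(X_{0}\). If \(t_{\xi,3}v=0\), then \(v\) is a multiple of a letter in \(Z_{3}\). For a letter \(v\) in \(X_{0}\cup Z_{3}\), both \(t_{\xi,1}v\) and \(t_{\xi,2}v\) are non-zero.
        \item\label{Table Terms} We have \(t_{\xi,k}t_{\eta,l}=0\) if and only if \(k=l\).
    \end{enumerate}
    In each case one inspects the arrow between the two symbols which meet. For the products in which \(t_{\xi,0}=x_{0}(\xi)e_{\lambda}\) is the left factor, where \(\lambda=\lambda(\xi)\), note that \(x_{0}(\xi)g_{\lambda}=0\). Such a product therefore survives when the arrow leaving \(Y_{\lambda}\) has exit line \(\F g_{\lambda}\), as is the case for a letter \(v\in X\setminus X_{0}\) with \(\rk v\leq\lambda\).

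    By~\ref{Table Left} and~\ref{Table Terms}, no pure vector and no term kills terms of two different kinds from the left, which gives~\ref{K1}. By~\ref{Table Right}, condition~\ref{K2} holds with \(G=\{1,2\}\) when \(v\) is a multiple of a letter in \(X_{0}\cup Z_{3}\), and with \(G=\{0,3\}\) otherwise. By~\ref{Table Terms}, condition~\ref{K3} holds with \(G'\) the complement of \(G\). Hence \(B_{h,q}\) is Koszul, by Proposition~\ref{Proposition Acyclic Implies Koszul}.

    By the same proposition, it remains to bound the length of the chains of \(\St\). Order the symbols of \(S\) partially by
    \[
        X_{0}<\{Y_{\lambda}\mid\lambda\in\Lambda\}<X_{1}<Z_{1}<X_{2}<Z_{2}<X_{3}<Z_{3}\text{,}
    \]
    and by rank within each \(X_{k}\). Every arrow between two letters of \(S\) goes strictly upwards. An element of \(\Xi\) is never an inner symbol of a chain. The only line in \(Y_{\lambda}\) which occurs both as an entry line and as an exit line is \(\F g_{\lambda}\), so an inner plane is preceded by a letter in \(X_{0}\) and followed by a letter in \(X\setminus X_{0}\). It follows that the inner symbols of a chain form a strictly increasing sequence in \(S\), and there are only finitely many chains.
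\end{proof}

\subsection{The main result}

\begin{theorem}\label{Theorem Beyond One Half}
    Over any field, there exists a Koszul algebra of finite global dimension with \(b_{2}>b_{1}^{2}/2\).
\end{theorem}
\begin{proof}
    We compute \(b_{1}\) and \(b_{2}\) for the algebra \(B_{h,q}\). The sets \(Z_{k}\) contain \(21q\) letters in all, and the planes contribute \(128q\) generators, so
    \[
        b_{1}=|X|+149q\text{.}
    \]
    There are \(21m+64mh\) ordered pairs of letters in \(X\) with equal rank. Hence the number of relations~\ref{R1} is \(\tfrac{1}{2}(|X|^{2}-21m-64mh)\). A letter in \(Z_{k}\) shares one relation with each letter of \(X\) outside \(X_{0}\cup\dots\cup X_{k-1}\), so the number of relations~\ref{R2} is
    \[
        21q|X|-(16q\cdot m+4q\cdot 5m+q\cdot 21m)=21q|X|-57qm\text{.}
    \]
    There are \(128q|X|\) relations~\ref{R3} and \(4096q^{2}\) relations~\ref{R4}, and \(\Xi\) has \(64qm\) elements. By Proposition~\ref{Proposition Acyclic Implies Koszul}, \(b_{2}\) is the sum of these five numbers. In \(2b_{2}-b_{1}^{2}\) all terms containing \(|X|\) cancel, and with \(m=hq\) we obtain
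    \begin{align*}
        2b_{2}-b_{1}^{2}&=14qm-64mh-21m-14009q^{2}\\
        &=q\bigl((14h-14009)q-64h^{2}-21h\bigr)\text{.}
    \end{align*}
    For any \(h\geq 1001\), this is positive once \(q\) is large enough; for instance, \(h=2000\) and \(q=20000\) will do. The result now follows from Proposition~\ref{Proposition B Koszul}.
\end{proof}

A stationary sequence \((U_{i})_{i\in\mathbb{Z}}\) of random variables is \defn{one-dependent} when the families \((U_{i})_{i<0}\) and \((U_{i})_{i>0}\) are independent of each other. Polishchuk and Positselski associate such a sequence with every Koszul algebra~\cite[Chapter~7]{PP}. We recall their argument in the next proof.

\begin{corollary}\label{Corollary Process}
    There exist an integer \(n\) and a stationary one-dependent sequence \((U_{i})_{i\in\mathbb{Z}}\) with values in \(\{0,1\}\) such that
    \[
        \Pr(U_{0}=1)>\tfrac{1}{2}\qquad\text{and}\qquad\Pr(U_{1}=\dots=U_{n}=1)=0\text{.}
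    \]
    There is also such a sequence with \(\Pr(U_{0}=1)>\tfrac{1}{3}\) in which three consecutive ones have probability zero.
\end{corollary}
\begin{proof}
    Let \(T(V)/(R)\) be a Koszul algebra of global dimension \(n\). For \(\ell\geq 1\), take a basis of \(V^{\otimes(\ell+1)}\) as in Theorem~\ref{Theorem Backelin}, and pick one of its elements uniformly at random. For \(1\leq i\leq\ell\), put \(U_{i}=1\) if this element lies in \(R_{i}^{\ell+1}\), and \(U_{i}=0\) otherwise. For a subset \(E\) of \(\{1,\dots,\ell\}\), formula~\eqref{Diagonal Tor} gives
    \[
        \Pr(U_{i}=1\text{ for all }i\in E)=\prod_{J}\frac{b_{|J|+1}}{b_{1}^{|J|+1}}\text{,}
    \]
    where \(J\) runs through the maximal intervals in \(E\). By inclusion and exclusion, these numbers determine the joint law of the \(U_{i}\). They do not depend on \(\ell\), are invariant under translation of \(E\), and are multiplicative on sets at distance at least two from each other. Kolmogorov's extension theorem thus yields a stationary one-dependent sequence, in which \(\Pr(U_{0}=1)=b_{2}/b_{1}^{2}\) and a run of \(n\) ones has probability \(b_{n+1}/b_{1}^{n+1}=0\). Now apply Theorems~\ref{Theorem Beyond One Half} and~\ref{Theorem Dimension Three}.
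\end{proof}

\begin{remark}
    The simplest one-dependent sequences are the two-block factors, for which \(U_{i}\) is a fixed function of the \(i\)th and \((i+1)\)st members of an independent, identically distributed sequence. Liggett, Schonmann and Stacey~\cite{LSS} proved that a two-block factor with \(\Pr(U_{0}=1)>1/2\) dominates a product measure of positive density, so that it contains arbitrarily long runs of ones. They also showed that for general one-dependent sequences the corresponding threshold is \(3/4\). By Corollary~\ref{Corollary Process}, stationarity does not bring this threshold back down to \(1/2\). The first stationary one-dependent sequences which are not two-block factors were found by Aaronson, Gilat, Keane and de~Valk~\cite{AGKV}.
\end{remark}

\begin{remark}\label{Remark Open}
    Let \(\tau\) be the supremum of \(b_{2}/b_{1}^{2}\) over all Koszul algebras of finite, positive global dimension. The Koszul dual of such an algebra is finite-dimensional, with \(b_{1}\) generators and \(b_{1}^{2}-b_{2}\) quadratic relations, so that \(b_{2}<3b_{1}^{2}/4\) by the Golod--Shafarevich inequality~\cite{GS}. Together with Theorem~\ref{Theorem Beyond One Half}, this gives \(1/2<\tau\leq 3/4\). We do not know the value of \(\tau\). Furthermore, our constructions depend on the freedom to choose left and right annihilators independently, which is not available in the enveloping algebra of a Lie algebra. They leave open whether~\eqref{Turan Inequality} holds for Koszul algebras of that kind.
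\end{remark}

\end{document}
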